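# A short proof of resistance scaling for barycentric subdivisions and the hexacarpet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelleher, Panzo, Brzoska and Teplyaev proved that the resistances across the $n$-th barycentric subdivision of a triangle and across its dual, the hexacarpet graph, are reciprocal. They also proved that the latter has an exponential growth rate $\rho\in[5/4,3/2]$. We give a short proof of this theorem. The Barlow–Bass gluing of optimal flows is replaced by a count of conductances between the six sides of a hexagon, and each bound on $\rho$ comes from a computation in one subdivided triangle. The proof also improves the upper bound to $\rho\le 4/3$.

## 1. The theorem

Let $T_0$ be a triangle and $T_n$ its $n$-th barycentric subdivision. Label the six half-sides of $T_0$ counterclockwise as $L_0,\dots,L_5$, with indices mod $6$, so that the sides of $T_0$ are $L_0\cup L_1$, $L_2\cup L_3$ and $L_4\cup L_5$. Put
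$$Q(a,b,c)=(a-b)^2+(b-c)^2+(c-a)^2 .$$

The network $G_n^T$ is the $1$-skeleton of $T_n$, with resistance $1$ on interior edges and $2$ on boundary edges. Its energy is a sum over the triangles of $T_n$:
$$\mathcal E_n(f)=\tfrac12\sum_{[x,y,z]}Q\bigl(f(x),f(y),f(z)\bigr).$$

The hexacarpet network $G_n^H$ has a node for each triangle $t$ and each edge $e$ of $T_n$. A wire of resistance $1/2$ joins $t$ to $e$ whenever $e\subset t$. Its energy is
$$\mathcal D_n(u)=2\sum_t\sum_{e\subset t}\bigl(u(t)-u(e)\bigr)^2 .$$
Its *boundary nodes* are the edges $e\subset\partial T_0$.

For $n\ge1$, the resistances across the two networks are defined by
$$
\begin{aligned}
1/R_n^T&=\min\{\mathcal E_n(f): f=0\text{ on }L_2,\ f=1\text{ on }L_5\},\\
C_n=1/R_n&=\min\{\mathcal D_n(u): u=0\text{ on }L_0\cup L_1,\ u=1\text{ on }L_3\cup L_4\}.
\end{aligned}
$$
These are the resistances of [KPBT]; see Remark 2 on normalization.

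**Theorem.** *For all $m,n\ge1$:*

* **(a)** $R_n^T=1/R_n$;
* **(b)** $\frac54R_n\le R_{n+1}\le\frac43R_n$;
* **(c)** $R_{m+n}\ge\frac29R_mR_n$.

*Consequently the limits $\log\rho=\lim\frac1n\log R_n$ and $\log\rho^T=\lim\frac1n\log R_n^T$ exist, $\rho^T=1/\rho$, and*
$$\tfrac54\le\rho\le\tfrac43,\qquad \tfrac34\le\rho^T\le\tfrac45 .$$

### Previous work

The hexacarpet was introduced in [BKN+], where numerical experiments suggested $\rho\approx1.306$. The main theorem of [KPBT] consists of (a), the existence of the limits, and the bounds $5/4\le\rho\le3/2$ and $2/3\le\rho^T\le4/5$. I know of no other proof and no better bounds. After planar duality, that proof has three parts.

1. The limit comes from the inequality $R_{m+n}\le\frac43R_mR_n$, proved by the method of Barlow and Bass [BB]. The optimal flow is cut and partly reflected, and combinations of the resulting flows are matched along cell boundaries.
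2. The bound $3/2$ comes from a recursively constructed subgraph consisting of $2^n$ paths.
3. The bound $5/4$ comes from shorting to a non-p.c.f. Sierpiński gasket, whose scaling factor is quoted from [T], followed by another gluing argument.

Later work on other carpets also glues flows or potentials built from minimizers [CHHOR, K, CQW].

### What is new

The proof below uses no gluing of flows, no path construction and no auxiliary fractal. The main new step is the inequality $\sigma_n\le\frac12\sigma_{n-1}+C_n$ of Section 4, where $\sigma_n$ is the conductance between two sides of the triangle. The upper bound $4/3$ is also new, as is (c), which is opposite in direction to the inequality of [KPBT].

Apart from the series and parallel laws, we use only two textbook facts.

* **Thomson's principle** [DS]. Effective resistance is the minimum of $\sum rJ^2$ over unit flows $J$ between the two terminal sets. The sum is over wires, and $r$ is the resistance of the wire.
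* **Fekete's lemma.** If $a_{m+n}\ge a_m+a_n$ for all $m,n\ge1$, then $a_n/n\to\sup_k a_k/k$.

The proof of (a) is the classical stream-function form of planar duality, included for completeness. The reduction in Section 3 is the classical star–mesh, or Kron, reduction [DB]. Inequality (5) is a variational form of the shorting idea used in [KPBT]. The general plan of comparing two resistance constants is familiar from [KZ] and [CQW].

## 2. Duality and the upper bound

**Proof of (a).** Given a function $f$ on the vertices of $T_n$, define a current on $G_n^H$ by
$$J(t\to e)=f(y)-f(x),$$
where $e$ runs from $x$ to $y$ counterclockwise around $t$. This current is conserved at each triangle, since the three increments sum to zero. It is conserved at each interior edge, since the two adjacent triangles orient that edge oppositely.

Conversely, a current conserved at these nodes assigns to each directed edge of $T_n$ a well-defined increment, and the increments sum to zero around each triangle. As $T_0$ is simply connected, they are the increments of a function $f$, unique up to a constant.

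Boundary nodes have degree one. So $J$ is also conserved at the nodes in $L_2$ and $L_5$ exactly when $f$ is constant on each of $L_2$ and $L_5$. The total current arriving at $L_3\cup L_4$ then telescopes to $f|_{L_5}-f|_{L_2}$. Thus unit flows from $L_0\cup L_1$ to $L_3\cup L_4$ correspond bijectively to functions with $f=0$ on $L_2$ and $f=1$ on $L_5$. Since $\sum\frac12J^2=\mathcal E_n(f)$, Thomson's principle gives $R_n=1/R_n^T$. ∎

**Proof of the upper bound in (b).** By (a), $R_n=\mathcal E_n(f)$ for some $f$ equal to $0$ on $L_2$ and $1$ on $L_5$. Extend $f$ affinely over each triangle of $T_n$. This preserves the boundary conditions.

Consider one triangle, with corner values $a,b,c$. To compute its energy we may subtract a constant and assume $a+b+c=0$. Put $S=a^2+b^2+c^2$. Then $Q(a,b,c)=3S$, so the triangle contributes $\frac32S$ to $\mathcal E_n(f)$.

The value at its barycenter is $0$, and the values at its midpoints are $-a/2,-b/2,-c/2$. Its six subtriangles therefore contribute
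$$\underbrace{S}_{\text{center to corners}}+\underbrace{S/4}_{\text{center to midpoints}}+\underbrace{Q(a,b,c)/4}_{\text{six half-sides}}=2S$$
to $\mathcal E_{n+1}(f)$. Hence $R_{n+1}\le\mathcal E_{n+1}(f)=\frac43\mathcal E_n(f)=\frac43R_n$. ∎

## 3. Reduction to the boundary and the lower bound

From now on we work only with $G_n^H$. Completing the square gives the star–mesh identity
$$\min_z\sum_i c_i(z-a_i)^2=\sum_{i<j}\frac{c_ic_j}{\sum_l c_l}\,(a_i-a_j)^2\qquad(c_i>0).\tag{1}$$
Use it to eliminate the non-boundary nodes one at a time. For every function $\varphi$ on the boundary nodes, this gives
$$\min\{\mathcal D_n(u):u=\varphi\text{ on the boundary}\}=\sum_{\{x,y\}}k_{xy}\bigl(\varphi(x)-\varphi(y)\bigr)^2,\tag{2}$$
with coefficients $k_{xy}=k_{yx}\ge0$ independent of $\varphi$. The quadratic form on the left determines these coefficients, so they are invariant under the automorphisms of $T_n$. For disjoint sets $X,Y$ of boundary nodes, write $k_n(X,Y)=\sum_{x\in X,\,y\in Y}k_{xy}$.

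By symmetry, $k_n$ takes the same value $\sigma_n$ on each pair of distinct sides of $T_0$. So (2) says that
$$\min\{\mathcal D_n(u):u=a,b,c\text{ on the three sides, respectively}\}=\sigma_nQ(a,b,c).\tag{3}$$
By (1), $\sigma_0=2\cdot2/6=2/3$.

The network $G_{m+n}^H$ consists of one copy of $G_n^H$ for each triangle of $T_m$. These copies share only boundary nodes, and no wires. Suppose that each edge $e$ of $T_m$ carries a number $g(e)$. Give this value to all edges of $T_{m+n}$ contained in $e$, and fill in each copy using (3). We obtain a function $u$ with
$$\mathcal D_{m+n}(u)=\sigma_n\sum_{t\in T_m}Q(g|_t),\tag{4}$$
where $g|_t$ is the triple of values on the edges of the triangle $t$.

Take $g$ to be the minimizer defining $C_m$. Then $u$ is admissible for $C_{m+n}$. Also $C_m\ge\sigma_0\sum_tQ(g|_t)$, by (3) with $n=0$ applied in each triangle. Therefore
$$C_{m+n}\le\tfrac32\,\sigma_nC_m\qquad(m,n\ge1).\tag{5}$$

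**Proof of the lower bound in (b).** By the series law, $G_1^H$ is a cycle $t_0,\dots,t_5$ of unit resistors, with each $t_j$ joined to the node $L_j$ by a resistor $1/2$. Hold $L_0,L_1$ at potential $1$ and the other $L_j$ at $0$. By (3), the effective conductance is $2\sigma_1$.

By the reflection $j\mapsto1-j$, no current passes between $t_0$ and $t_1$, or between $t_3$ and $t_4$. The network thus splits into two equal halves in parallel, each of resistance
$$\frac1{\sigma_1}=\frac12+1+\Bigl(2+\frac23\Bigr)^{-1}=\frac{15}8 .$$
So $\sigma_1=8/15$, and (5) gives $C_{m+1}\le\frac45C_m$. ∎

The same reflection splits the problem defining $R_1$ into two parallel paths of resistance $3$, so $C_1=2/3$.

## 4. Existence of the limit

In view of (5), it remains to bound $\sigma_n$ by a multiple of $C_n$.

**Lemma.** *For $n\ge1$, we have $\sigma_n\le\frac12\sigma_{n-1}+C_n$.*

**Proof.** As a simplicial complex, $T_1$ is a hexagon with sides $L_0,\dots,L_5$, cut into six triangles by six spokes. Its rotation $L_j\mapsto L_{j+1}$ induces an automorphism of its iterated barycentric subdivision $T_n$. Hence the nonnegative numbers
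$$\alpha=k_n(L_j,L_{j+1}),\qquad\beta=k_n(L_j,L_{j+2}),\qquad\gamma=k_n(L_j,L_{j+3})$$
do not depend on $j$. By definition,
$$\sigma_n=k_n(L_0\cup L_1,\,L_2\cup L_3)=\alpha+2\beta+\gamma .$$

Apply (2) to the boundary values of the minimizer defining $C_n$, and keep only the terms joining its two terminal sets. This gives
$$C_n\ge k_n(L_0\cup L_1,\,L_3\cup L_4)=2\beta+2\gamma .$$

Next, let $g=(-1)^j$ on $L_j$ and $g=0$ on the six spokes of $T_1$. By (4), this extends to a function on $G_n^H$ with energy $6\sigma_{n-1}Q(1,0,0)=12\sigma_{n-1}$. Its boundary values differ by $2$ on each of the six pairs $L_j,L_{j+1}$, so (2) gives
$$12\sigma_{n-1}\ge6\cdot4\alpha .$$

Thus $\alpha\le\frac12\sigma_{n-1}$ and $2\beta+\gamma\le C_n$. Adding these proves the lemma. ∎

**Proof of (c) and conclusion.** We show by induction that $\sigma_n\le3C_n$. For $n=1$ this reads $8/15\le2$. For $n\ge2$, the upper bound in (b) says $C_{n-1}\le\frac43C_n$, so the lemma gives
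$$\sigma_n\le\tfrac32C_{n-1}+C_n\le3C_n .$$
Now (5) gives $C_{m+n}\le\frac92C_mC_n$, which is (c).

By (c), the sequence $\log(\frac29R_n)$ is superadditive. Fekete's lemma shows that $\frac1n\log R_n$ has a limit $\log\rho$, and (b) gives $\frac54\le\rho\le\frac43$. By (a), $\frac1n\log R_n^T\to-\log\rho$. This proves the theorem. ∎

## 5. Remarks

**1. Two-sided estimates.** Fekete's lemma also gives $R_n\le\frac92\rho^n$. The inequality $R_{m+n}\le\frac43R_mR_n$ of [KPBT, Theorem 3.1] was not used above. Applying Fekete's lemma to it as well yields the full Barlow–Bass type estimate
$$\tfrac34\rho^n\le R_n\le\tfrac92\rho^n .$$
The lower estimate in [KPBT, §3.2] concerns $R_n^T$, so by duality it is again an upper estimate for $R_{m+n}$ and does not give (c).

**2. Normalization.** In [KPBT, §2.2] the weights $1$, $2$ and $1/2$ are called conductances. The self-similarity identity for $G_n^T$ and the duality proof there require them to be resistances, as they are here. Read literally as conductances, they would give $R_1=6$ and $R_1^T=1/3$, which are not reciprocal. The two readings change each effective resistance by a factor of at most $4$, so they give the same $\rho$ and $\rho^T$.
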